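\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ocl}{\Omega^1_{\mathrm{cl}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Gluing and Classification of Sheaves of Cherednik Algebras}
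\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vitanov realizes Etingof's sheaf of Cherednik algebras on a global quotient
$X/G$ by gluing sheaves of flat sections along all orbit type strata. We carry
out the gluing on any effective complex orbifold, with coefficients in any
vector bundle, using only the strata of codimension at most one. We then prove
that the construction is an equivalence: every filtered quantization of the
algebra of symbols comes from a unique gluing datum. In particular, every
filtered quantization of $\Sym\mc T_X\rtimes G$ is a sheaf of twisted Cherednik
algebras, and every filtered quantization of $(\Sym\mc T_X)^G$ is a spherical
one. The parameters are arbitrary complex numbers.

For $\Sym\mc T_X\rtimes G$ we also prove a gluing and classification theorem
over any regular domain, with no hypothesis on the order of $G$. Dunkl operators
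always have the PBW property there, but for wild actions they need not give all
quantizations.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show that gluing along orbit type strata produces every
filtered quantization of the cotangent bundle of a complex orbifold, and produces
each of them exactly once. For a complex manifold $X$ with a faithful action of
a finite group $G$, Etingof \cite{Eti} defines the sheaf of twisted Cherednik
algebras $\mc H_{1,c,\psi,X,G}$ by means of Dunkl operators and proves that its
associated graded sheaf is $\Sym\mc T_X\rtimes G$. Building on the quantization
of $\bb Z_2$-orbifolds by Halbout and Tang \cite{HT}, Vitanov
\cite[Theorem 6.3]{Vit19} reconstructs the untwisted sheaf by Gel'fand--Kazhdan
formal geometry. He attaches a sheaf of flat sections to every stratum and glues
these sheaves one codimension at a time. His theorem compares the result with a
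sheaf already known to exist. It does not say which other sheaves have the same
associated graded.

The earlier answers to that question which we know are either formal or linear.
For affine $X$, the Cherednik family is a universal deformation in the formal
neighbourhood of $c=\psi=0$ \cite[Theorem 2.23]{Eti}. Vitanov \cite{Vit20}
proves a filtered version of this for general $X$. Losev \cite{Los} shows that
every filtered quantization of a linear symplectic quotient singularity is a
spherical symplectic reflection algebra. His theorem needs a grading whose degree
zero part is $\bb C$, so it does not apply to the grading along the fibres of a
cotangent bundle.

We work on an effective complex orbifold $\XX$, which need not be a global
quotient, and we fix a vector bundle $E$ on it. Let $\mc P(E)$ be the sheaf of
invariant $\End E$-valued symbols on the underlying space. For $\XX=[X/G]$ the
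regular representation gives $\Sym\mc T_X\rtimes G$, and the trivial one gives
$(\Sym\mc T_X)^G$. Our gluing datum consists of a sheaf of twisted differential
operators and a family of monic polynomials on each stratum $Y$ of codimension
one. Theorem \ref{thm:pbw} says that the glued sheaf is a quantization of
$\mc P(E)$, and that on a global quotient it is Etingof's sheaf. Its proof does
not use the PBW theorem for rational Cherednik algebras. Our main result, Theorem
\ref{thm:main}, says that gluing is an equivalence onto the groupoid of all
quantizations of $\mc P(E)$. Their isomorphism classes are the points of
\[
H^1(\XX,\Ocl)\times\prod_Y\bb C^{m_Y-1}/W_Y(E).
\]
Here $m_Y$ is the order of the isotropy group along $Y$, and $W_Y(E)$ is a
product of symmetric groups. It is trivial for the regular representation and
equal to $S_{m_Y}$ for the trivial one. The theorem also holds in families over
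Artinian rings, and so it covers formal parameters.

Two difficulties stand in the way of such a classification. First, a
quantization determines a sheaf of twisted differential operators only on the
principal stratum, and its behaviour along $Y$ is not given in advance. We
recover it from the eigenvectors of a lift of the normal Euler field. Second, a
sheaf of twisted differential operators defined outside codimension two need not
extend. We show that the obstruction is killed by an Euler field, which acts
injectively on the space of obstructions. We also have to replace the torsor
used in \cite{Vit19} by a larger one, because the formal neighbourhood of a
stratum is not always that of the zero section of its normal bundle (Remark
\ref{rem:normal}).

It is natural to ask whether Cherednik sheaves exist, and exhaust the
quantizations, in every characteristic. Etingof remarks that his construction
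extends to characteristic prime to $|G|$ \cite{Eti}. His proof linearizes the
action, which is impossible for wild actions in general. The modular results
known to us concern linear actions \cite{BC,SW}. In Section \ref{sec:ring} we
settle the question for $\Sym\mc T_X\rtimes G$. Theorem \ref{thm:ring} classifies
all quantizations over any regular domain by conditions in codimension one.
Theorem \ref{thm:dunkl} shows that Dunkl operators always generate a
quantization. Over a field they give all quantizations if the reflection
hypersurfaces are smooth components of the fixed schemes. Example \ref{ex:wild}
shows that this fails without that hypothesis. We do not treat ineffective
orbifolds, or spherical algebras in positive characteristic.

Several ideas below come from earlier work. Hartogs' theorem is already used on
the deeper strata in \cite{Vit19}. Ginzburg, Kapranov and Vasserot \cite{GKV}
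describe Hecke algebras by conditions along divisors. In rank one our algebras
are those of Hodges \cite{Hod}. The connections we use in linear charts are
those of Dunkl and Opdam \cite{DO}, and the symmetry of spherical parameters in
the linear case appears in \cite{BCh,Los}. The equations of Section
\ref{sec:ring} are an instance of Positselski's duality between filtered rings
and curved differential rings \cite{Pos}, although we prove what we need
directly.

\section{Preliminaries}

\subsection*{Orbifolds and coefficients}
Until Section \ref{sec:ring}, $\XX$ is a connected effective complex orbifold of
dimension $n\geq1$ with underlying space $Z$. By Cartan's lemma every point of
$Z$ is the centre of a \emph{linear chart} $(U,G)$, where $U$ is a ball in
$V=\bb C^n$ and $G$ is a finite group of unitary transformations. A sheaf on
$\XX$ is a compatible family of equivariant sheaves on the charts, and $\pi_*$
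takes it to the sheaf of its invariant sections on $Z$. On a small linear chart
every vector bundle has the form $\OO_U\otimes\tau$ for a representation $\tau$
of $G$. Bundle maps and differential operators between bundles are always
understood to be invariant.

We fix a finite-dimensional commutative $\bb C$-algebra $R$. Functions, forms,
symbols and operators have coefficients in $R$, while charts and bundles are
defined over $\bb C$. The case $R=\bb C$ gives complex parameters. Formal
parameters are obtained from $R=\bb C[\hbar]/(\hbar^N)$ in the limit.

\subsection*{Twisted differential operators}
A \emph{sheaf of twisted differential operators}, or TDO, is a filtered sheaf of
$R$-algebras $\DD$ with $\gr\DD=\Sym\mc T$, such that $[P,f]=v(f)$ whenever $f$
is a function and $P\in F_1\DD$ has symbol $v$. Isomorphisms are required to be
the identity on symbols. We recall from \cite[\S2]{BB} that a TDO on a complex
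manifold is locally isomorphic to the sheaf of ordinary differential operators,
and that its automorphisms are the maps $P\mapsto P+\lambda(v)$ with $\lambda$ a
closed $1$-form. Local trivializations thus form an affine space, and averaging
makes them equivariant. Hence TDOs on $\XX$ are classified by
$H^1(\XX,\Ocl)=H^1(Z,\pi_*\Ocl)$. For vector bundles $E,E'$ we write
$\DD(E,E')=E'\otimes_\OO\DD\otimes_\OO E^*$ for the twisted operators from $E$
to $E'$.

\subsection*{Quantizations}
Fix a vector bundle $E$ of positive rank on $\XX$, and put
\[
\mc P(E)=\bigoplus_{d\geq0}\pi_*\big(\End E\otimes\Sym^d\mc T\big).
\]

\begin{definition}\label{def:quant}
A quantization of $\mc P(E)$ is a sheaf of $R$-algebras $\mc A$ on $Z$ with an
exhaustive filtration $0=F_{-1}\subset F_0\subset\cdots$ and an isomorphism of
graded $R$-algebras $\gr\mc A\cong\mc P(E)$, such that $[P,f]=v(f)$ whenever
$f\in\OO_Z$ and $P\in F_1$ has symbol $\id_E\otimes v$. An isomorphism of
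quantizations is a filtered isomorphism which is the identity on $\mc P(E)$.
\end{definition}

\subsection*{Global Cherednik algebra}
Let $\XX=[X/G]$ and $E=\OO_X\otimes\bb CG$. The invariant sections of $E$ are
the functions on $X$. Hence $\pi_*\DD(E,E)=\DD\rtimes G$ and
$\mc P(E)=\Sym\mc T_X\rtimes G$, viewed as sheaves on $X/G$. Let $\mc S$ be the
set of pairs $(g,H)$ in which $H$ is a component of $X^g$ of codimension one.
Let $\lambda_{g,H}$ be the eigenvalue of $g$ on the conormal bundle of $H$, and
let $\alpha_H$ be a local equation of $H$. Given an invariant function $c$ on
$\mc S$ and an equivariant TDO $\DD$ of class $\psi$, Etingof's sheaf
$\mc H_{1,c,\psi,X,G}$ is generated by $\OO_X\rtimes G$ and the Dunkl operators
\begin{equation}\label{eq:etingof}
P+\sum_{(g,H)\in\mc S}\frac{2c(g,H)}{1-\lambda_{g,H}}\,
\frac{v(\alpha_H)}{\alpha_H}\,(g-1),
\end{equation}
where $P\in F_1\DD$ has symbol $v$. Its \emph{spherical subalgebra} is
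$e\mc H_{1,c,\psi,X,G}e$, where $e=|G|^{-1}\sum_gg$.

\section{Stratification of $\XX$ by orbit types}

Let $Z_l\subset Z$ be the set of centres of linear charts in which $V^G$ has
codimension $l$. In such a chart the complement of $V^G$ lies over
$Z_{\leq l-1}=Z_0\cup\dots\cup Z_{l-1}$, so the sets $Z_{\leq l}$ are open. The
principal stratum $Z_0$ is the locus of trivial isotropy.

\subsection{Weights along the strata of codimension $1$}
The letter $Y$ will denote a connected component of $Z_1$. The isotropy group
along $Y$ acts faithfully on the normal line. It is therefore the group $\mu_m$
of roots of unity, for some $m=m_Y\geq2$. An \emph{adapted chart} has coordinates
$(y,x)=(y_1,\dots,y_{n-1},x)$ such that $\mu_m$ fixes $y$ and scales $x$. We put
\[
z=x^m,\qquad \theta=x\partial_x .
\]
Then $(y,z)$ are coordinates on $Z$, and the invariant vector fields form a free
$\OO_Z$-module with basis $\partial_{y_1},\dots,\partial_{y_{n-1}},\theta$.

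A function has \emph{weight} $i$ if $f(y,\zeta x)=\zeta^if(y,x)$ for
$\zeta\in\mu_m$. Let $L_i$ be the line bundle whose invariant sections are the
functions of weight $i$. It depends only on $i$ modulo $m$, and bundle maps
$L_i\to L_j$ are functions of weight $j-i$. On a small adapted chart every
bundle is a sum of bundles $L_i$. The set
\[
I=\{i\in\bb Z : L_i\text{ is a summand of }E\}
\]
is $m$-periodic and depends only on $Y$ and $E$. For $i\in I$ let $d_i$ be the
least positive integer with $i-d_i\in I$. Then $\sum_{i\in I/m\bb Z}d_i=m$.

In a linear chart, a point over $Z_1$ lies on exactly one reflection hyperplane
$H=\{\alpha_H=0\}$, and its stabilizer is the pointwise stabilizer $G_H$ of $H$.
For each $H$ such points form a connected dense subset of $H\cap U$. They
therefore lie over a single stratum, which we call $Y(H)$.

\subsection{Extension across the strata of codimension $2$ and higher}

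\begin{lemma}\label{lem:ext}
Let $U$ be a neighbourhood of $0$ in $\bb C^{n-l}\times\bb C^l$ with coordinates
$(y,x_1,\dots,x_l)$, where $l\geq2$. Let $U^*$ be the complement of
$\{x_1=\dots=x_l=0\}$.
\begin{enumerate}
\item[i)] An isomorphism over $U^*$ between two TDOs on $U$ extends uniquely to
$U$.
\item[ii)] A TDO $\DD$ on $U^*$ extends to a neighbourhood of $0$ if $l\geq3$.
The same is true for $l=2$ if $\epsilon=x_1\partial_{x_1}+x_2\partial_{x_2}$ is
the symbol of a section of $\DD$ over $U^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In local trivializations an isomorphism is a closed $1$-form, so i) is Hartogs'
theorem. For ii) we may assume that $U$ is a polydisc. Then $U^*$ is homotopy
equivalent to $S^{2l-1}$, so its constant cohomology vanishes in degrees $1$ and
$2$. Hence $d$ induces an isomorphism $H^1(U^*,\OO)\cong H^1(U^*,\Ocl)$. Removing
an analytic subset of codimension at least three from a manifold does not change
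$H^1(\OO)$ \cite{Sch}. So $\DD$ is trivial if $l\geq3$.

For $l=2$ we compute $H^1(U^*,\OO)$ with the Stein cover
$U_j=\{x_j\neq0\}$, $j=1,2$. It follows that $\DD$ is glued from trivial TDOs on
$U_1$ and $U_2$ by $v\mapsto v+v(f)$, where
\[
f=\sum_{a,b\geq1}f_{ab}(y)\,x_1^{-a}x_2^{-b}.
\]
A section with symbol $\epsilon$ has the form $\epsilon+h_j$ on $U_j$, and
$\epsilon(f)=h_2-h_1$. The Laurent series of $h_2-h_1$ has no term in which both
exponents are negative. Hence $(a+b)f_{ab}=0$ for all $a,b$. Thus $f=0$, and
$\DD$ is again trivial.
\end{proof}

\section{Harish-Chandra torsors on the strata of codimension $1$}

\subsection{The local algebras}
Fix an adapted chart and a trivialization of a TDO $\DD$ on it. Let
$k=(k_i)_{i\in\bb Z/m}$ be a family of elements of $R$, and define
\[
T=\partial_x+\frac{k_i}{x}\colon L_i\longrightarrow L_{i-1}.
\]
An operator $L_i\to L_j$ with poles along $x=0$ is uniquely a finite sum
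$\sum f_{\alpha\nu}\partial_y^\alpha T^\nu$, where $f_{\alpha\nu}$ is meromorphic
of weight $j-i+\nu$. Let $\Lambda_k(L_i,L_j)$ consist of the operators for which
all $f_{\alpha\nu}$ are holomorphic. Decomposing bundles into line bundles, we
obtain $\Lambda_k(E',E'')$ for all $E',E''$. These operators have holomorphic
symbols.

For a bundle $E'$ let $\kappa$ be the endomorphism of $E'|_{x=0}$ which acts by
$k_i$ on the summands $L_i$. It depends only on the isotropy representation. A
\emph{Dunkl connection} is an operator $E'\to E'\otimes\Omega^1$ of the form
$\nabla_0+\tilde\kappa\,dx/x$. Here $\nabla_0$ is a holomorphic first order
operator whose symbol is that of a connection, and $\tilde\kappa$ is a
holomorphic extension of $\kappa$.

\begin{lemma}\label{lem:intrinsic}
The sheaves $\Lambda_k(E',E'')$ are closed under composition, and they are
generated by bundle maps and Dunkl connections. In particular, they do not depend
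on the adapted coordinates, the decompositions of the bundles, or the
trivialization of $\DD$.
\end{lemma}

\begin{proof}
For a bundle map $f\colon L_i\to L_j$ we have
\[
Tf-fT=\partial_xf+(k_j-k_i)f/x .
\]
This is holomorphic, because $f$ vanishes on $x=0$ unless $i\equiv j$. Moreover
$T$ commutes with the $\partial_{y_r}$. So the sheaves are closed under
composition and are generated by bundle maps, the $\partial_{y_r}$ and $T$. The
latter are the components of the Dunkl connection
$\sum_rdy_r\otimes\partial_{y_r}+dx\otimes T$. Any two Dunkl connections differ
by a bundle map. Their definition involves no choices, since a change of adapted
coordinates alters $dx/x$ by a holomorphic form.
\end{proof}

An operator $P\colon L_i\to L_j$ with poles along $x=0$ also has a Laurent
expansion
\[
P=\sum_{q\equiv j-i}x^qP_q,\qquad P_q\in\DD_y[\theta],
\]
where $\DD_y$ is the ring of differential operators in $y$. Put
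\[
\beta_{i,q}(\theta)=\prod_{s=0}^{q-1}(\theta-s+k_{i-s}).
\]

\begin{lemma}\label{lem:div}
The operator $P$ lies in $\Lambda_k(L_i,L_j)$ if and only if $\beta_{i,q}$
divides $P_{-q}$ for every $q>0$.
\end{lemma}

\begin{proof}
On $L_i$ we have $T^\nu=x^{-\nu}\beta_{i,\nu}(\theta)$. Write $f^{(s)}$ for the
coefficient of $x^s$ in $f$. Then
\[
P_{-q}=\sum_{\alpha,\nu}f_{\alpha\nu}^{(\nu-q)}(y)\,
\partial_y^\alpha\,\beta_{i,\nu}(\theta).
\]
The polynomial $\beta_{i,\nu}$ is monic of degree $\nu$ and divides
$\beta_{i,\nu+1}$. So $\beta_{i,q}$ divides $P_{-q}$ exactly when
$f_{\alpha\nu}^{(\nu-q)}=0$ for all $\nu<q$. This holds for every $q>0$ exactly
when all $f_{\alpha\nu}$ are holomorphic.
\end{proof}

For operators from $E$ to itself only the $\beta_{i,q}$ with $i,i-q\in I$
matter. They are determined by the polynomials $b_i=\beta_{i,d_i}$, $i\in I$,
through
\begin{equation}\label{eq:rec}
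\beta_{i,0}=1,\qquad
\beta_{i,q}(\theta)=b_i(\theta)\,\beta_{i-d_i,\,q-d_i}(\theta-d_i).
\end{equation}

\begin{definition}
A parameter on $Y$ is a family $b=(b_i)_{i\in I/m\bb Z}$ of monic polynomials in
$R[\theta]$ with $\deg b_i=d_i$. The sheaf $\Lambda_b$ consists of the operators
on $E$, with poles along $x=0$, whose matrix entries satisfy the condition of
Lemma \ref{lem:div} for the polynomials \eqref{eq:rec}. The parameter is centred
if the sum over $i$ of the coefficients of $\theta^{d_i-1}$ in $b_i$ equals
$-\sum_i\binom{d_i}2$.
\end{definition}

By adjoining roots we find an $R$-algebra $R'$, free over $R$ with a finite basis
containing $1$, over which every $b_i$ splits. Over $R'$ the parameter comes from
a family $k$, and it is centred exactly when $\sum k_i=0$. Divisibility by a
monic polynomial can be tested over $R'$. Lemma \ref{lem:intrinsic} therefore
shows that \emph{$\Lambda_b$ is a sheaf of algebras with holomorphic symbols,
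which is independent of all choices}. It determines $b$, since $b_i$ is the only
monic polynomial of degree $d_i$ with $x^{-d_i}b_i(\theta)\in\Lambda_b$ as an
operator $L_i\to L_{i-d_i}$.

For $t\in R$, the automorphism of $\DD|_{x\neq0}$ given by the form $t\,dx/x$
carries $\Lambda_b$ to $\Lambda_{b'}$, where $b_i'(\theta)=b_i(\theta+t)$. Since
$\sum d_i=m$, every parameter has exactly one centred translate. We write
$\mc C_Y(E)$ for the set of centred parameters. It is an affine space of
dimension $m-1$ over $R$. For $R=\bb C$ it is the quotient of $\{k:\sum k_i=0\}$
by the group $W_Y(E)=\prod_iS_{d_i}$, which permutes the roots of each $b_i$.

\subsection{Localization}
We now express membership in $\Lambda_b$ in the language of Harish-Chandra
torsors, for which we refer to \cite[\S2]{BK}. Let $\widehat{\mc M}$ be the
algebra of operators on $E$ with coefficients in $R[[y,x]][x^{-1}]$. Let
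$\widehat\Lambda_b\subset\widehat{\mc M}$ be the subalgebra defined by the same
divisibility conditions. For the regular representation of $\mu_m$ it is the
degreewise completion of the tensor product of a Weyl algebra and a rational
Cherednik algebra of rank one.

A \emph{formal frame} at $p\in Y$ is a $\mu_m$-equivariant isomorphism from the
completion of the triple $(\XX,E,\DD)$ at $p$ to the standard triple on the
formal polydisc. Let $\mathsf K$ be the group of equivariant automorphisms of
the standard triple. Let $\mathfrak g$ be the Lie algebra of its equivariant
infinitesimal automorphisms, so that
$\mathfrak g=\operatorname{Lie}\mathsf K\oplus\bigoplus_r\bb C\partial_{y_r}$.
Formal frames form a transitive Harish-Chandra
$(\mathfrak g,\mathsf K)$-torsor over $Y$. The proofs of Lemmas
\ref{lem:intrinsic} and \ref{lem:div} apply to formal coefficients, so
$\mathsf K$ preserves $\widehat\Lambda_b$. So do the derivations
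$\ad\partial_{y_r}$. Localization therefore turns
$\widehat\Lambda_b\subset\widehat{\mc M}$ into two flat bundles of algebras on
$Y$. We denote by $\mc F_Y\subset\mc M_Y$ their sheaves of flat sections of
locally bounded order and pole order.

\begin{proposition}\label{prop:flat}
The expansions of a meromorphic operator $P$ in all formal frames form a section
of $\mc M_Y$. This section lies in $\mc F_Y$ if and only if $P\in\Lambda_b$.
\end{proposition}

\begin{proof}
Recentring an adapted chart at the points $(u,0)$ gives a local section of the
torsor. In this section the connection is
$d_u-\sum_rdu_r\ad\partial_{y_r}$. A coefficient $f(u;y,x)$ of a flat section
thus satisfies $\partial_{u_r}f=\partial_{y_r}f$, which says that it is the
Taylor series in $y$ of $f(u+y;0,x)$. Hence $\mc M_Y$ is the sheaf of operators
with coefficients in $\OO_Y((x))$. The subsheaf $\mc F_Y$ is cut out by the
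divisibility conditions, and these also define $\Lambda_b$.
\end{proof}

\begin{remark}\label{rem:normal}
The torsor used in \cite{Vit19} consists of formal frames of the normal bundle
$N$ of the stratum. Proposition 5.10 there identifies its localization with the
completion of the Cherednik sheaf along the stratum. This is true locally, but it
can fail globally. Let $\bb Z_2$ exchange the factors of
$X=\bb P^1\times\bb P^1$. Then $Z=\bb P^2$ and $Y$ is a conic. The centre of the
order zero part of the completed Cherednik sheaf is the completion of
$\OO_{\bb P^2}$ along $Y$. In the normal bundle model this centre is
$\prod_{q\geq0}N^{-2q}$, which contains $\OO_Y$ as a subalgebra. An isomorphism
between the two would split the normal sequence of the conic. That sequence is
$0\to\OO(2)\to\OO(3)^{\oplus2}\to\OO(4)\to0$, and it does not split.
\end{remark}

\section{Gluing of sheaves on the orbit type strata}

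\subsection{Gluing the principal stratum to the strata of codimension $1$}
A \emph{gluing datum} is a pair $(\DD,b)$, where $\DD$ is a TDO on $\XX$ and
$b=(b_Y)$ consists of a parameter on every $Y$. For open $W\subset Z$ we put
\[
\mc H(\DD,b)(W)=\left\{P\in\Gamma\big(W\cap Z_0,\DD(E,E)\big)\ \middle|\
\begin{array}{l}
\text{for all $Y$, $P$ is meromorphic along $W\cap Y$}\\
\text{and its expansion lies in $\mc F_Y$}
\end{array}\right\}.
\]
This is a sheaf of algebras on $Z$. Its definition imposes nothing on the strata
of codimension two and higher. If $W$ is connected then so is $W\cap Z_0$, and
the order of $P$ is constant by the identity theorem. So the filtration by order
is exhaustive.

\begin{theorem}\label{thm:pbw}
For every gluing datum, $\mc H(\DD,b)$ is a quantization of $\mc P(E)$. Let
$\XX=[X/G]$, let $\psi$ be the class of $\DD$, and let $b_Y$ be given by
\begin{equation}\label{eq:kc}
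k_{Y,i}=\sum_{1\neq g\in G_H}
\frac{2c(g,H)}{1-\lambda_{g,H}}\big(\lambda_{g,H}^i-1\big),
\end{equation}
where $H$ is a reflection hypersurface over $Y$. Then $\mc H(\DD,b)$ equals
$\mc H_{1,c,\psi,X,G}$ for $E=\OO_X\otimes\bb CG$, and it equals
$e\mc H_{1,c,\psi,X,G}e$ for $E=\OO_X$.
\end{theorem}

\begin{proof}
The symbol of a section is holomorphic over $Z_{\leq1}$. By Hartogs' theorem in
the charts it is holomorphic everywhere. Thus $\gr\mc H(\DD,b)\subset\mc P(E)$.
The commutation relation of Definition \ref{def:quant} holds over $Z_0$, hence
everywhere.

We show that every symbol occurs. Take a linear chart on which $\DD$ is trivial
and $E=\OO_U\otimes\tau$. Assume first that the parameters on the finitely many
strata $Y(H)$ come from families $k_{Y(H)}$. For a representation $\tau'$ of $G$,
let $\kappa_H\in\End\tau'$ act by $k_{Y(H),i}$ on the part of weight $i$ for
$G_H$. The operator
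\[
\nabla=d+\sum_H\kappa_H\frac{d\alpha_H}{\alpha_H}\colon
\OO_U\otimes\tau'\longrightarrow\OO_U\otimes(\tau'\otimes V^*)
\]
is invariant, and it is a Dunkl connection near every point over $Z_1$. By
iteration we get an operator $\nabla^d\colon E\to E\otimes(\Omega^1)^{\otimes d}$.
A section $\sigma$ of $\mc P(E)$ of degree $d$, viewed as a symmetric tensor, is
a bundle map $E\otimes(\Omega^1)^{\otimes d}\to E$. The composite
$\sigma\circ\nabla^d$ has symbol $\sigma$, and it lies in $\mc H(\DD,b)$ by Lemma
\ref{lem:intrinsic}. For general parameters we make this construction over $R'$
and apply an $R$-linear retraction $R'\to R$ to the coefficients. This preserves
both the symbol and the divisibility conditions.

Now let $\XX=[X/G]$ and $E=\OO_X\otimes\bb CG$. Then
$F_0\mc H(\DD,b)=\OO_X\rtimes G$. Near a point of $H$ over $Y$, the operator
\eqref{eq:etingof} is, up to an element of $\OO_X\rtimes G$, an $\OO$-linear
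combination of the $\partial_{y_r}$ and
\[
\partial_x+\frac1x\sum_{1\neq g\in G_H}\frac{2c(g,H)}{1-\lambda_{g,H}}(g-1).
\]
On functions of weight $i$ this last operator is $T$, with $k$ given by
\eqref{eq:kc}. Hence $\mc H_{1,c,\psi,X,G}\subset\mc H(\DD,b)$. The symbols of
Etingof's generators generate $\mc P(E)$, so equality follows by induction on the
order. The idempotent $e$ projects $E$ onto its summand $\OO_X$, which gives the
last assertion.
\end{proof}

Parameters can be translated at the cost of changing $\DD$. Given $t=(t_Y)$, let
$\DD^t$ be the TDO which agrees with $\DD$ over $Z_0$ and is generated in a
linear chart by $\OO_U$ and the operators
$v+\sum_Ht_{Y(H)}v(\alpha_H)/\alpha_H$. Then
\begin{equation}\label{eq:shift}
\mc H(\DD,b)=\mc H\big(\DD^t,b(\theta-t)\big).
\end{equation}
We may therefore restrict attention to centred gluing data.

\subsection{Recovering the gluing datum in codimension $1$}
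Let $\mc A$ be any quantization of $\mc P(E)$. A section of $\mc P(E)$ which
vanishes over $Z_0$ is zero. Hence a section of $\mc A$, its order and its symbol
are all determined by its restriction to $Z_0$. Over $Z_0$ the algebra
$F_0\mc A=\End E$ is locally a matrix algebra. Morita equivalence gives
\[
\mc A|_{Z_0}=\DD^0(E,E),\qquad
\DD^0=E^*\otimes_{\End E}\mc A\otimes_{\End E}E .
\]
By Definition \ref{def:quant}, $\DD^0$ is a TDO. It depends functorially on
$\mc A$.

\begin{proposition}\label{prop:codim1}
There are a unique extension $\DD$ of $\DD^0$ over $Z_{\leq1}$ and unique centred
parameters $b_Y$ such that $\mc A=\mc H(\DD,b)$ over $Z_{\leq1}$.
\end{proposition}

\begin{proof}
We work in an adapted chart, which we shrink when necessary. Using matrix units
in $F_0\mc A$ we may assume that each $L_i$ occurs in $E$ at most once. Let
$\mc A_{ji}$ be the part of $\mc A$ which maps $L_i$ to $L_j$, for $i,j\in I$.
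Write $\eta_r,\xi$ for the symbols of $\partial_{y_r},\partial_x$. Then
$\gr\mc A_{ji}$ is spanned over $\OO_Z$ by the monomials
\begin{equation}\label{eq:mon}
x^s\eta^\alpha\xi^\nu,\qquad s,\nu\geq0,\quad s-\nu\equiv j-i \pmod m.
\end{equation}

\emph{Step 1: a trivialization off $Y$.}
Fix $i_0\in I$, and lift the vector fields $\partial_{y_r},\theta$ to
$\mc A_{i_0i_0}$. The commutators of the lifts are functions. By the Jacobi
identity they are the coefficients of a closed $2$-form $\Theta$ on $Z$ with a
logarithmic pole along $Y$. The residue of $\Theta$ is a closed $1$-form on $Y$,
hence locally exact. So for a suitable function $h(y)$ the closed form
$\Theta-d(h\,dz/z)$ is holomorphic, and therefore exact. Thus $\Theta$ is the
differential of a logarithmic $1$-form, and we can correct the lifts so that they
commute. They then define a trivialization of $\DD^0$ on the complement of $Y$ in
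the chart, in which they become the operators $\partial_{y_r},\theta$ on
$L_{i_0}$.

In this trivialization the sections of $\mc A$ are meromorphic along $Y$. Indeed,
for large $N$ the product of $z^N$ and a monomial \eqref{eq:mon} is the symbol of
an operator $x^u\partial_y^\alpha\theta^\nu x^{u'}$ in $\mc A$, where
$u,u'\geq0$ and the middle factor lies in $\mc A_{i_0i_0}$. The claim follows by
induction on the order.

\emph{Step 2: logarithmic operators.}
Let $v$ be one of $\partial_{y_r},\theta$, and let $i\in I$. A lift of $v$ to
$\mc A_{ii}$ has the form $v+h$, where $h$ is an invariant meromorphic function.
Choose $s\equiv i-i_0$ with $0\leq s<m$, so that $x^s\in\mc A_{ii_0}$. The element
\[
(v+h)x^s-x^sv=v(x^s)+hx^s
\]
of $\mc A$ has order zero, so it is holomorphic. Hence $hx^s$ is holomorphic. The
pole order of $h$ is divisible by $m$ and $s<m$, so $h$ is holomorphic and
$v\in\mc A_{ii}$. It follows that $\mc A$ contains all \emph{logarithmic
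operators}, by which we mean the sums $\sum f_{\alpha\nu}\partial_y^\alpha
\theta^\nu$ with holomorphic coefficients of the appropriate weight.

\emph{Step 3: the polynomials.}
Let $i\in I$ and $d=d_i$. Choose $P\in\mc A_{i-d,i}$ with symbol
$\xi^d=x^{-d}(x\xi)^d$, and expand it as $\sum x^qP_q$. The part with $q\geq0$ is
logarithmic, so it lies in $\mc A$. The finitely many remaining terms are
eigenvectors of $\ad\theta$ with the distinct eigenvalues $q$. Since $\ad\theta$
preserves $\mc A$, each of them lies in $\mc A$. We may thus assume that
$P=x^{-d}B$, where $B\in\DD_y[\theta]$ has symbol $(x\xi)^d$.

If $B'\in\DD_y[\theta]$ is nonzero and has order less than $d$, then the symbol
of $x^{-d}B'$ has a pole, so $x^{-d}B'\notin\mc A$. The commutators $[P,y_r]$ and
$[P,\partial_{y_r}]$ lie in $\mc A$ and have the form $x^{-d}B'$ with $B'$ of
order less than $d$. They must therefore vanish. Hence $B=b_i(\theta)$ is a monic
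polynomial of degree $d_i$ with coefficients in $R$.

\emph{Step 4: the equality $\mc A=\Lambda_b$.}
Both algebras contain the logarithmic operators and the operators
$x^{-d_i}b_i(\theta)$. Products of the latter give an operator $L_i\to L_{i-q}$
with symbol $\xi^q$ whenever $q>0$ and $i,i-q\in I$. A monomial \eqref{eq:mon}
with $s\geq\nu$ is the symbol of a logarithmic operator. One with $s<\nu$ equals
$\xi^{\nu-s}\cdot\eta^\alpha(x\xi)^s$. So the algebra generated by these operators
has every holomorphic symbol. By induction on the order it equals both $\mc A$
and $\Lambda_b$. Changing the trivialization by a form $t\,dx/x$, we can make $b$
centred. The trivialization then extends $\DD^0$ across $Y$ as required.

\emph{Step 5: uniqueness.}
Suppose that two local extensions give centred parameters $b$ and $b'$.
Trivializations of them differ by an invariant closed $1$-form $\lambda$ on the
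complement of $Y$, and $v\mapsto v+\lambda(v)$ carries $\Lambda_b$ onto
$\Lambda_{b'}$. Applying this to $\partial_{y_r}$ and $\theta$, we see that
$\lambda(\partial_{y_r})$ and $\lambda(\theta)$ are holomorphic. As $\lambda$ is
closed, $\lambda=t\,dx/x+\lambda_0$ with $t\in R$ and $\lambda_0$ holomorphic.
The form $\lambda_0$ preserves $\Lambda_b$, so $b'(\theta)=b(\theta+t)$. Both
parameters are centred, whence $t=0$. The two extensions therefore coincide and
$b=b'$. Consequently the local extensions glue, and $b$ is constant along each
$Y$.
\end{proof}

\subsection{Passage to the strata of codimension $2$ and higher}
Centred gluing data form a groupoid. A morphism $(\DD,b)\to(\DD',b')$ exists only
if $b=b'$, and it is then an isomorphism $\DD\to\DD'$. We can now prove the main
result.

\begin{theorem}\label{thm:main}
Let $\XX$ be a connected effective complex orbifold and $E$ a vector bundle of
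positive rank on it. The functor $(\DD,b)\mapsto\mc H(\DD,b)$ is an equivalence
from the groupoid of centred gluing data to the groupoid of all quantizations of
$\mc P(E)$. In particular, the isomorphism classes of quantizations are in
bijection with
\[
H^1(\XX,\Ocl)\times\prod_Y\mc C_Y(E),
\]
and every quantization has automorphism group $H^0(\XX,\Ocl)$.
\end{theorem}

\begin{proof}
Let $\mc A$ be a quantization, and let $(\DD,b)$ be given by Proposition
\ref{prop:codim1}. We extend $\DD$ over $Z_{\leq l}$ by induction on $l\geq2$. By
Lemma \ref{lem:ext}~i), local extensions are unique up to unique isomorphism.
They therefore glue, and they inherit the actions of the isotropy groups. So it
is enough to extend $\DD$ near the centre of a linear chart $(U,G)$ at a point of
$Z_l$, disregarding $G$. For $l\geq3$ this is Lemma \ref{lem:ext}~ii).

Let $l=2$ and $U^*=U\setminus V^G$. The Euler field $\epsilon$ of the orthogonal
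complement of $V^G$ is invariant. After shrinking $U$ we have
$E=\OO_U\otimes\tau$, and there is a section $P$ of $\mc A$ over $U/G$ with symbol
$\id_E\otimes\epsilon$. The set $U^*$ lies over $Z_{\leq1}$, so $P$ is a
meromorphic section of $\DD(E,E)$ on $U^*$. Near a point over $Z_1$ the field
$\epsilon$ is invariant under the stabilizer, so it is the symbol of a
logarithmic operator. That operator lies in $\mc A$ and differs from $P$ by an
element of $F_0\mc A$. Hence $P$ has no poles. It is thus a section of
$\DD\otimes\End\tau$ over $U^*$. Its trace, divided by $\dim\tau$, is a section
of $\DD$ with symbol $\epsilon$. Lemma \ref{lem:ext}~ii) now applies.

We have extended $\DD$ to $\XX$. The sections of $\mc H(\DD,b)$ are defined by
conditions over $Z_{\leq1}$ alone, so restriction to $Z_0$ gives a filtered
homomorphism $\mc A\to\mc H(\DD,b)$. By Theorem \ref{thm:pbw} both sides have
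associated graded $\mc P(E)$. The homomorphism preserves symbols, so it is an
isomorphism of quantizations.

Finally, an isomorphism $\mc H(\DD,b)\to\mc H(\DD',b')$ is determined by its
restriction to $Z_0$. There it comes from a unique isomorphism $\DD\to\DD'$. By
the uniqueness in Proposition \ref{prop:codim1}, we have $b=b'$ and this
isomorphism extends over $Z_{\leq1}$. By Lemma \ref{lem:ext}~i) it extends to
$\XX$. The functor is therefore fully faithful.
\end{proof}

\begin{corollary}\label{cor:global}
Let a finite group $G$ act faithfully on a connected complex manifold $X$.
\begin{enumerate}
\item[i)] Every quantization of $\Sym\mc T_X\rtimes G$ is isomorphic to
$\mc H_{1,c,\psi,X,G}$ for a unique pair $(c,\psi)$ with coefficients in $R$.
\item[ii)] Let $R=\bb C$. Every quantization of $(\Sym\mc T_X)^G$ is isomorphic
to some $e\mc H_{1,c,\psi,X,G}e$. Two spherical sheaves are isomorphic as
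unfiltered sheaves of $\bb C$-algebras on $X/G$ if and only if their centred
gluing data are isomorphic.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fourier inversion on $\mu_m$, formula \eqref{eq:kc} is a bijection from the
functions $c$ to the families $k$ with $k_{Y,0}=0$ for all $Y$. By
\eqref{eq:shift} this normalization is equivalent to centring. For the regular
representation we have $b_i=\theta+k_i$, so Theorems \ref{thm:pbw} and
\ref{thm:main} give i). They also give the first assertion of ii), since
polynomials split over $\bb C$.

It remains to show that an algebra isomorphism between spherical sheaves is an
isomorphism of quantizations. The stalks of $(\Sym\mc T_X)^G$ are domains, so
invertible germs have order zero. Every germ of $\OO_Z$ is a difference of two
invertible germs. Hence the isomorphism preserves $\OO_Z$. It is the identity on
$\OO_Z$, because $f(p)$ is the only constant whose difference with $f$ is not
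invertible at $p$. Over $Z_0$, the order and the symbol of an operator are
determined by its iterated commutators with functions. So both are preserved.
\end{proof}

For local rings $R$, part i) says that the Cherednik family is the universal
filtered deformation at every complex value of $(c,\psi)$.

\section{Gluing over an arbitrary regular domain}\label{sec:ring}

In this section $\Bbbk$ is a regular noetherian domain, for instance a field or
$\bb Z$. Let $X$ be an irreducible smooth quasi-projective $\Bbbk$-scheme with
function field $K$, and let $G$ be any finite group of its automorphisms. Forms
and vector fields are relative to $\Bbbk$, and sheaves are taken in the Zariski
topology of $X/G$. A quantization of $\Sym\mc T\rtimes G$ is a sheaf of
$\Bbbk$-algebras as in Definition \ref{def:quant}. The relation $[P,f]=v(f)$ is
required for invariant functions $f$ and invariant symbols $v$. The scheme $X$ is
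regular, so a rational form is regular as soon as it is regular at the generic
point of every prime divisor.

\subsection{Gluing data in codimension $1$}
Consider the graded algebras
\[
\mc B=\Omega^\bullet\rtimes G\ \subset\ \mc B_K=\Omega_K^\bullet\rtimes G,
\]
on which $d$ acts coefficientwise. Brackets in $\mc B_K$ are graded commutators.
Let $\Theta$ be an invariant closed rational $2$-form. Let $\bar\omega$ be a
global section of $\mc B_K^1/\mc B^1$, represented locally by
$\omega=\sum_g\omega_g\,g$. We call the pair $(\Theta,\bar\omega)$
\emph{admissible} if
\begin{equation}\label{eq:adm}
[\omega,\mc B]\subset\mc B\qquad\text{and}\qquad
\Theta+d\omega+\omega^2\in\mc B^2 .
\end{equation}
These conditions do not depend on the representative $\omega$. They can be
checked at the generic point of each prime divisor separately.

Let $\DD_\Theta$ be the TDO over $K$ generated by $K$ and elements $\tilde v$,
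which depend $K$-linearly on a rational vector field $v$, with
\[
[\tilde v,f]=v(f),\qquad
[\tilde u,\tilde v]=\widetilde{[u,v]}+\Theta(u,v).
\]
Let $\mc H(\Theta,\bar\omega)\subset\DD_\Theta\rtimes G$ be the subsheaf of
algebras generated by $A=\OO\rtimes G$ and the operators
\[
D_v=\tilde v+\sum_g\omega_g(v)\,g,\qquad v\in\mc T .
\]
We filter it by order.

\begin{theorem}\label{thm:ring}
The sheaf $\mc H(\Theta,\bar\omega)$ is a quantization of $\Sym\mc T\rtimes G$ if
and only if $(\Theta,\bar\omega)$ is admissible. In that case an element of
$\DD_\Theta\rtimes G$ belongs to it if and only if it does so at every point of
codimension one. Every quantization is of this form. The isomorphisms
$\mc H(\Theta,\bar\omega)\to\mc H(\Theta',\bar\omega')$ correspond to the
invariant rational $1$-forms $\lambda$ with $\Theta'=\Theta-d\lambda$ and
$\bar\omega'=\bar\omega+\lambda$.
\end{theorem}

\begin{proof}
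We work on an invariant affine open set on which $\mc T$ has a basis
$v_1,\dots,v_n$, with dual basis $\sigma_1,\dots,\sigma_n$. Put $D_i=D_{v_i}$ and
$N=A+\sum_iAD_i$. We claim that $\mc H(\Theta,\bar\omega)$ is a quantization if
and only if
\begin{equation}\label{eq:star}
D_iA\subset N\quad\text{and}\quad[D_i,D_j]\in N\qquad\text{for all }i,j .
\end{equation}
In a quantization $F_1=N$, so \eqref{eq:star} is necessary. Conversely,
\eqref{eq:star} allows us to move coefficients to the left and to reorder words
in the $D_i$ modulo shorter words. So the ordered monomials $D^\alpha$ span the
algebra over $A$. Their symbols are a basis of $\Sym\mc T\rtimes G$ over $A$,
which proves the claim. It also shows that each $F_d$ is a locally free
$\OO$-module, so membership can be tested in codimension one.

To compare \eqref{eq:star} with \eqref{eq:adm}, consider
$M=\Omega_K^\bullet\otimes_K(\DD_\Theta\rtimes G)$. This is a left
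$\mc B_K$-module, with $G$ acting diagonally. The operator
\[
\delta(\sigma\otimes P)=d\sigma\otimes P+\sum_i\sigma_i\wedge\sigma\otimes
\tilde v_iP
\]
satisfies $\delta^2=\Theta$ and $[\delta,a]=da$ for $a\in\mc B_K$. For
$\nabla=\delta+\omega$ we get
\[
\nabla(P)=\sum_i\sigma_i\otimes D_iP,\qquad [\nabla,a]=da+[\omega,a],\qquad
\nabla^2=\Theta+d\omega+\omega^2,
\]
where $P$ has degree zero. Applying $[\nabla,a]$ for $a\in A$, and then
$\nabla^2$, to the element $1\in M$ yields
\begin{align*}
\sum_i\sigma_i\otimes D_ia&=a\cdot\nabla(1)+(da+[\omega,a])\cdot1,\\
\sum_{i<j}\sigma_i\wedge\sigma_j\otimes[D_i,D_j]
&=(\Theta+d\omega+\omega^2)\cdot1-\sum_i(d\sigma_i+[\omega,\sigma_i])\cdot D_i .
\end{align*}
The elements $1,D_1,\dots,D_n$ are linearly independent over $K\rtimes G$. So
\eqref{eq:star} holds exactly when $[\omega,A]$, all $[\omega,\sigma_i]$ and
$\Theta+d\omega+\omega^2$ are regular. Since $A$ and the $\sigma_i$ generate
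$\mc B$, this is \eqref{eq:adm}.

Now let $\mc A$ be any quantization. Its associated graded is torsion free, so
$\mc A$ embeds in its generic stalk $\mc A_K$, and its filtration is induced from
there. The extension $K/K^G$ is Galois. Hence $K\rtimes G$ is a matrix algebra
over $K^G$, and the rational vector fields have a basis of invariant ones. A lift
to $\mc A_K$ of an invariant field $v$ acts on $K\rtimes G$ by a derivation which
agrees with $v$ on $K^G$. Its difference with the derivation $fg\mapsto v(f)g$ is
$K^G$-linear, hence inner. So there is a lift $\tilde v$ which commutes with $G$
and satisfies $[\tilde v,f]=v(f)$ for all $f\in K$. It is unique up to $K^G$. We
choose such lifts on an invariant basis and extend them $K$-linearly.

For invariant $u,v$ the element $[\tilde u,\tilde v]-\widetilde{[u,v]}$ has order
at most one and centralizes $K\rtimes G$. Its symbol of degree one is therefore
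an invariant vector field which kills $K^G$, so it is zero. The element thus lies
in the centre $K^G$ of $K\rtimes G$. This defines an invariant $2$-form $\Theta$,
which is closed by the Jacobi identity. The resulting homomorphism
$\DD_\Theta\rtimes G\to\mc A_K$ is an isomorphism on symbols, hence an
isomorphism.

A local lift of $v_i$ to $\mc A$ has the form $\tilde v_i+\sum_g\omega_g(v_i)g$,
and it is unique modulo $A$. This defines $\bar\omega$. These lifts and $A$
generate $\mc A$, so $\mc A=\mc H(\Theta,\bar\omega)$. Finally, by the uniqueness
of $\tilde v$ up to $K^G$, an isomorphism of generic stalks has the form
$\tilde v\mapsto\tilde v+\lambda(v)$ with $\lambda$ invariant. This requires
$\Theta=\Theta'+d\lambda$, and it replaces $\bar\omega$ by $\bar\omega+\lambda$.
\end{proof}

\subsection{Dunkl operators for wild actions}
Let $\DD$ be a $G$-equivariant TDO on $X$. By Hilbert's Theorem 90 its generic
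stalk has an invariant splitting, and so it equals some $\DD_\Theta$. A local
splitting of $\DD$ has the form $v\mapsto\tilde v+\omega_1(v)$. The forms
\begin{equation}\label{eq:tdo}
\gamma_g=g\omega_1-\omega_1\quad(g\in G)\qquad\text{and}\qquad\Theta+d\omega_1
\end{equation}
are then regular. Conversely, every pair $(\Theta,\bar\omega_1)$ with this
property defines an equivariant TDO.

Let $\mc S$ now be the set of pairs $(g,Y)$, where $g\neq1$ acts trivially on the
prime divisor $Y\subset X$. For such a pair the pullback $\gamma_g|_Y$ does not
depend on the splitting. Indeed, $g\lambda-\lambda$ pulls back to zero for every
regular form $\lambda$. Consider families of functions $c(g,Y)\in\OO(Y)$ which
are $G$-equivariant and satisfy
\begin{equation}\label{eq:hor}
dc(g,Y)=c(g,Y)\,\gamma_g|_Y .
\end{equation}
Let $f_Y$ be a local equation of $Y$, and let $\tilde c(g,Y)$ be a local extension
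of $c(g,Y)$ to $X$.

\begin{theorem}\label{thm:dunkl}
\begin{enumerate}
\item[i)] For every such pair $(\DD,c)$, the algebra $\OO\rtimes G$ and the
operators
\[
P+\sum_{(g,Y)\in\mc S}\tilde c(g,Y)\,\frac{v(f_Y)}{f_Y}\,g,
\qquad P\in F_1\DD\text{ with symbol }v,
\]
generate a quantization of $\Sym\mc T\rtimes G$. In particular, this holds for
the untwisted TDO and every invariant function $c\colon\mc S\to\Bbbk$.
\item[ii)] Suppose that $\Bbbk$ is a field and that, for every $(g,Y)\in\mc S$,
the divisor $Y$ is a smooth connected component of the fixed scheme $X^g$. Then
every quantization arises from a pair $(\DD,c)$, which is unique up to
isomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\omega_g=\sum_Y\tilde c(g,Y)\,df_Y/f_Y$ for $g\neq1$. Let
$\omega'=\sum_{g\neq1}\omega_gg$ and $\omega=\omega_1+\omega'$. We check
\eqref{eq:adm} at the generic point of a prime divisor $Y$. Let $x$ be a
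uniformizer there, let $\ell=dx/x$, and let $G_Y$ be the group of elements which
act trivially on $Y$. Put $J=x\Omega^1+\OO\,dx$. Then $\ell\wedge J$ is regular,
and $\Omega^1/J$ is the module of $1$-forms on $Y$.

For $h\in G_Y$ and a regular form $\sigma$ we have $h\sigma-\sigma\in J$. We also
have $h\ell-\ell\in J$. Indeed, $h\ell-\ell=du/u$ with $u=hx/x$. The residue class
of $u$ is a root of unity, whose order is invertible in the residue field, so
$du\in J$.

For $g\neq1$ write $\omega_g=c_g\ell+r_g$. Here $r_g$ is regular at $Y$, and $c_g$
extends $c(g,Y)$ if $g\in G_Y$ and is zero otherwise. For a function $f$ and a
$1$-form $\sigma$, the commutators
\[
[\omega,f]=\sum_g(gf-f)\,\omega_g\,g,\qquad
[\omega,\sigma]=\sum_g\omega_g\wedge(g\sigma-\sigma)\,g
\]
are regular by the above. For $h\in G$, the difference $h\omega h^{-1}-\omega$ is
regular by the equivariance of $c$ and the regularity of $\gamma_h$. This proves
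the first condition in \eqref{eq:adm}.

By equivariance, $h\omega_g=c_{hgh^{-1}}\ell+r_{h,g}$ with $r_{h,g}$ regular at
$Y$. If $h\in G_Y$, then $hc_g$, $c_g$ and $c_{hgh^{-1}}$ agree modulo $x$.
Together with $h\ell-\ell\in J$ and $hr_g-r_g\in J$, this gives
$r_{h,g}-r_g\in J$. Summing over $h,g\neq1$, we find modulo regular forms
\begin{align*}
\omega'^2=\sum_{h,g}\omega_h\wedge h\omega_g\cdot hg
&\equiv\ell\wedge\sum_{h,g}\big(c_hr_{h,g}-c_{hgh^{-1}}r_h\big)\,hg\\
&\equiv\ell\wedge\Big(\sum_{h,g}c_hr_g\,hg
-\sum_{h,g}c_{hgh^{-1}}r_h\,(hgh^{-1})h\Big).
\end{align*}
The two sums agree after reindexing, so $\omega'^2$ is regular. Moreover
$[\omega_1,\omega']=\sum_g\omega_g\wedge\gamma_g\,g$. Therefore
\begin{equation}\label{eq:curv}
\Theta+d\omega+\omega^2\equiv(\Theta+d\omega_1)
+\sum_{1\neq g\in G_Y}(dc_g-c_g\gamma_g)\wedge\ell\cdot g .
\end{equation}
This is regular by \eqref{eq:tdo} and \eqref{eq:hor}. Theorem \ref{thm:ring} now
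gives i).

For ii), let $(\Theta,\bar\omega)$ be admissible and let $g\neq1$. Since
$[\omega,f]$ is regular for all $f$, the product of $\omega_g$ with the ideal of
$X^g$ is regular. So $\omega_g$ has poles only along the divisors $Y$ with
$(g,Y)\in\mc S$. Near a point of such a divisor, $\omega_g=\rho/x$ with $\rho$
regular and $x$ an equation of $Y$. By hypothesis there is a function $f$ with
$gf-f=xu$, where $u$ is a unit at that point. The regularity of $[\omega,df]$
gives $\rho\wedge dx\in x\Omega^2$. As $dx$ is part of a basis of $\Omega^1$, we
get $\rho\equiv c(g,Y)\,dx$ modulo $x$ for a unique $c(g,Y)\in\OO(Y)$.

The regularity of $h\omega h^{-1}-\omega$ says that $c$ is equivariant and that
$\gamma_h$ is regular. The derivation of \eqref{eq:curv} used nothing else. By
\eqref{eq:curv}, the second condition in \eqref{eq:adm} says that
$\Theta+d\omega_1$ is regular and that \eqref{eq:hor} holds. So
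$(\Theta,\bar\omega)$ comes from a pair $(\DD,c)$. An isomorphism changes only
$(\Theta,\bar\omega_1)$, by an invariant form $\lambda$. It therefore preserves
$c$ and the isomorphism class of $\DD$.
\end{proof}

The hypothesis of ii) holds for all linear actions and for the action of $S_n$ on
the $n$-th power of a smooth curve, in every characteristic. It also holds when
the orders of the groups $G_Y$ are invertible in $\Bbbk$. In that case
$\gamma_g|_Y=0$, because $g\mapsto\gamma_g|_Y$ is additive on $G_Y$, and
\eqref{eq:hor} becomes $dc=0$. This gives the algebraic counterpart of Corollary
\ref{cor:global}~i). Two examples show what changes for wild actions. In both,
$\Bbbk$ is an algebraically closed field of characteristic $p$ and $G=\bb Z/p$.

\begin{example}
The parameters $c$ and $\psi$ are no longer independent. Let $p>2$, and let the
generator $g$ act on the coordinates of $\bb A^2$ by $x\mapsto x$,
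$y\mapsto y+x$. The closed form $dy$ satisfies $\sum_ig^i(dy)=0$. So for
$t\in\Bbbk$ we can twist the action on the untwisted TDO by the cocycle with
$\gamma_g=t\,dy$. On $Y=\{x=0\}$, equation \eqref{eq:hor} for $g^i$ reads
$\partial_yc=itc$. Every constant is a solution if $t=0$. If $t\neq0$, the only
polynomial solution is $c=0$.
\end{example}

\begin{example}\label{ex:wild}
The hypothesis of Theorem \ref{thm:dunkl}~ii) cannot be dropped. Let $X$ be a
curve. Then $\Omega^2=0$, and admissibility says only that $\bar\omega$ is
invariant and that $\omega_g$ has poles bounded by the divisor $X^g$ for
$g\neq1$. The group $G$ acts trivially on $\OO_{X^g}$. It therefore acts
trivially on $\Omega^1(X^g)/\Omega^1$, which is dual to $\OO_{X^g}$ under the
residue pairing. So all these polar parts are admissible, and by Theorem
\ref{thm:ring} distinct ones give non-isomorphic quantizations. A fixed point of
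multiplicity $s$ thus carries $(p-1)s$ parameters, of which Dunkl operators give
only $p-1$. For the automorphism $x\mapsto x/(1+x)$ of $\bb P^1$ we have $s=2$.
\end{example}

\end{document}
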